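\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\e{\varepsilon}
\def\ind{\operatorname{ind}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\qed{\quad{\it q.e.d.}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Repeated Wave Breaking and the Camassa-Holm Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The analysis of peakon-antipeakon collisions by Beals, Sattinger and Szmigielski is extended to all conservative solutions of finite energy. The number of times that a particle breaks is found exactly. It is the smaller of the positive index of the initial momentum on its left and the negative index on its right. For smooth data, a particle that breaks once breaks infinitely often, and the solution is never again Lipschitz. The number of breakings before time $T$ is $o(T^{2/3})$ for all data in $H^1$. For a suitably decaying momentum density it is either zero or asymptotic to $\gamma T^{1/3}$. The constant $\gamma>0$ is determined by a problem in potential theory, which is solved in closed form for a balanced head-on collision.
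\end{abstract}

\section{Introduction}

Water waves break, and the equation of Camassa and Holm \cite{ch},
\begin{equation}\label{che}
u_t+uu_x+\partial_x(1-\partial_x^2)^{-1}\big(u^2+\tfrac12u_x^2\big)=0,
\end{equation}
is an integrable model in which they do so: $u$ stays bounded while $u_x$ tends to $-\infty$. The simplest examples are multipeakons, whose momentum $m=u-u_{xx}$ is a finite sum of point masses. Beals, Sattinger and Szmigielski \cite{bss} expressed these solutions by Hankel determinants. They showed that breaking occurs at the zeros of certain of the determinants, that the zeros are simple, and that each marks the collision of one peakon with one antipeakon on its right. A multipeakon stops breaking after a finite time.

Every initial value $u_0\in H^1(\R)$ has a global conservative solution \cite{bc}, \cite{hr}. Most of what is known about the breaking of such solutions concerns its first occurrence or its local form. McKean \cite{mck98}, \cite{mck04} proved that a smooth solution with integrable momentum breaks if and only if some positive momentum lies to the left of some negative momentum. Luo, Ye and Yin \cite{lyy} have recently removed the integrability assumption, for data in $H^s$, $s>5/2$. The generic local singularities are classified in \cite{lz}, and the pair of cusps created at a first breaking is followed for a short time in \cite{kk}. As for repetition, Grunert, Holden and Raynaud \cite{ghr} showed that successive breaking times of one particle are separated by a constant that depends on the energy; see also \cite{grunert}. Thus the number $N(T)$ of times that a particle breaks in $0<t<T$ is $O(T)$.

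\medskip

In this paper we determine $N(\infty)$ and the growth of $N(T)$. Let the particle start at $x$, let $m_0=u_0-u_0''$, and let $E=\int(u_0^2+u_0'^2)$. Denote by $L_0$ and $R_0$ the quadratic forms $\frac12\int_{-\infty}^xm_0f^2$ and $\frac12\int_x^\infty m_0f^2$, and by $\ind_\pm$ the number of positive or negative squares of a form. For every $u_0\in H^1$ we prove (Theorem \ref{count})
\begin{equation}\label{main1}
N(\infty)=\min\{\ind_+L_0,\ \ind_-R_0\}.
\end{equation}
This contains McKean's criterion, and it also tells which particles break and how often. Smooth solutions turn out to differ sharply from multipeakons: once they begin to break, they never stop.

For the same data we prove (Theorem \ref{energy})
\begin{equation}\label{main2}
N(T)\le\max\big\{1,\ (\tfrac94ET^2)^{1/3}\big\},\qquad N(T)=o(T^{2/3}).
\end{equation}
The power of $ET^2$ cannot be lowered. Finally, let $m_0$ be a function with the mild decay \eqref{decay}, for instance a Schwartz function. Then every particle that breaks satisfies (Theorem \ref{cube})
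\begin{equation}\label{main3}
N(T)\sim\gamma\,T^{1/3},\qquad 0<\gamma<\infty .
\end{equation}
There is no restriction on the sign changes of $m_0$. We characterize $\gamma$ in general, and evaluate it in one case. That case includes odd $m_0$ with $m_0\le0$ on $(0,\infty)$, where the $n$th breaking time of the particle at the origin is
\begin{equation}\label{main4}
t_n\sim\frac{\pi^2\,\Gamma(1/4)^4}{54\,A^2}\;n^3,\qquad A=\int_0^\infty\sqrt{|m_0|}.
\end{equation}

In \S\ref{flow} we recall the conservative flow, and in \S\ref{lax} we write it as a Lax equation. In \S\ref{number} we identify $N(T)$ with the index of a selfadjoint operator and prove \eqref{main1}. The bounds \eqref{main2} are proved in \S\ref{weyl}. The problem that determines $\gamma$ is treated in \S\ref{pot}, and \eqref{main3} is proved in \S\ref{asymp}.

\medskip

For finitely many peakons, \eqref{main1} can also be deduced from the collision rule and the asymptotics of \cite{bss}. Kodama and Ye \cite{ky} obtained a related count for the finite indefinite Toda lattice. The difficulty in general is that the spectrum accumulates at zero from both sides, so that no term of a determinant dominates for large time. We use instead a completeness property of half of the eigenfunctions (Lemma \ref{half}).

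Several of our tools have antecedents. Li \cite{li} treated \eqref{che} as a Lax equation for Hilbert-Schmidt operators, and Eckhardt and Grunert \cite{eg} studied the spectral problem in Lagrangian variables. McKean \cite{mck03} expressed the characteristics by Fredholm determinants; Lemma \ref{index} is a selfadjoint, monotone version of the condition that such a determinant vanish. Constrained problems of potential theory govern the singular limits studied by Lax and Levermore \cite{ll} and by Deift and McLaughlin \cite{dm}. Our formulation of the limit problem imitates Kruzhkov's entropy condition \cite{kr}, and this spares us any estimate of norming constants.

\section{Conservative solutions}\label{flow}

Let $u_0\in H^1(\R)$ be real. We use the Lagrangian construction of \cite{hr}, in the form given in \cite[\S2]{grunert}. It provides characteristics $y(t,\xi)$ and velocities $U(t,\xi)=u(t,y(t,\xi))$, both locally absolutely continuous in $\xi$, and an energy density $h(t,\xi)$. Their initial values are $\xi$, $u_0$, $u_0'^2$, and for all time
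\begin{gather}
\dot y=U,\qquad \dot U=-Q,\nonumber\\
\dot y_\xi=U_\xi,\qquad \dot U_\xi=\tfrac12h+(U^2-P)y_\xi,\qquad \dot h=2(U^2-P)U_\xi,\label{lin}\\
P\pm Q=\frac12\int_{\pm(\eta-\xi)>0}e^{-|y(t,\xi)-y(t,\eta)|}\,(2U^2y_\eta+h)\,d\eta .\nonumber
\end{gather}
Moreover $\int(U^2y_\xi+h)\,d\xi=E$. The functions $U,P,Q$ are bounded and continuous, and tend to $0$ as $|\xi|\to\infty$. (The label used in \cite{grunert} is $\xi+\int_{-\infty}^\xi u_0'^2$. The change of label is absolutely continuous in both directions and leaves the system unchanged.)

Given real $x$ and $s$, let $\rho=\rho(t;x,s)$ be the solution of
\begin{equation}\label{rho}
\ddot\rho=\tfrac12(U^2-P)(t,x)\,\rho,\qquad\rho(0)=1,\quad2\dot\rho(0)=s,
\end{equation}
and put $\sigma=2\dot\rho$; compare \cite{lee}. When $x=\xi$ and $s=u_0'(\xi)$, the triple $(\rho^2,\rho\sigma,\sigma^2)$ solves the linear system \eqref{lin} with the same initial values as $(y_\xi,U_\xi,h)$. Hence, for almost every $\xi$,
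$$
y_\xi=\rho^2,\qquad U_\xi=\rho\sigma,\qquad h=\sigma^2 .
$$
The slope at the particle is therefore $u_x=2\dot\rho/\rho$, and the particle breaks exactly at the zeros of $\rho$. These are simple, and near such a zero $t_0$ the slope is $2/(t-t_0)+O(t-t_0)$.

For $0<T\le\infty$ we define
$$
N(T)=N(T;x,s)=\#\{t\in(0,T):\ \rho(t;x,s)=0\}.
$$
The case of interest is $s=u_0'(x)$. Allowing any $s$ lets us state the results at every $x$, whether or not $u_0$ is differentiable there.

\section{A Lax equation}\label{lax}

With $\rho=\rho(t;\xi,u_0'(\xi))$, set
\begin{equation}\label{ab}
\begin{gathered}
a=e^{y/2}\rho,\qquad b=\tfrac12e^{-y/2}(U\rho+\sigma),\\
\alpha=e^y,\qquad\beta=\tfrac14e^{-y}(2P+2Q-U^2).
\end{gathered}
\end{equation}
We have $a^2=(e^y)_\xi$ and $4b^2=e^{-y}(2U^2y_\xi+h)+(e^{-y}U^2)_\xi$. Integrating these identities in $\xi$, and differentiating \eqref{ab} in $t$, we find
\begin{equation}\label{abev}
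\alpha=\int_{-\infty}^\xi a^2,\qquad\beta=\int_\xi^\infty b^2,\qquad\dot a=\alpha b,\qquad\dot b=-\beta a .
\end{equation}

Our Hilbert spaces are real, and inner products are extended bilinearly to complex vectors. We write $(f\otimes g)\varphi=\langle g,\varphi\rangle f$. On $L^2(\R)$ let
$$
V\varphi(\xi)=b(\xi)\int_{-\infty}^\xi a\varphi,\qquad K=V+V^*,\qquad B=\tfrac12(V-V^*).
$$
These are Hilbert-Schmidt operators, and
\begin{equation}\label{hs}
\|K\|_{HS}^2=2\int\alpha b^2=\frac12\int(U^2y_\xi+2UU_\xi+h)=\frac E2 .
\end{equation}

\begin{lemma}\label{laxeq}
$K(t)$ is real analytic in the Hilbert-Schmidt norm, and $\dot K=[B,K]$. Thus $K(t)=O(t)K_0O(t)^*$, where $K_0=K(0)$ and $O$ is the orthogonal solution of $\dot O=BO$, $O(0)=1$.
\end{lemma}
{\em Proof:} For $\eta<\xi$ the kernel of $K$ is $b(\xi)a(\eta)$. Its time derivative is
$$
b(\xi)b(\eta)\alpha(\eta)-a(\xi)a(\eta)\beta(\xi),
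$$
which is the kernel of $VV^*-V^*V=[B,K]$. By \eqref{hs} this is bounded in the Hilbert-Schmidt norm, so the equation holds in that norm. The map $K\mapsto B$ is bounded and linear there. Hence the equation has a quadratic right side, and its solutions are analytic.\qed

Fix $x$ and split $L^2(\R)=L^2(-\infty,x)\oplus L^2(x,\infty)$. Let $a_-$ be the restriction of $a$ to the left of $x$, and $b_+$ that of $b$ to the right. From now on $y,U,P,Q,\alpha,\beta$ are evaluated at $\xi=x$ unless otherwise indicated, so that $\alpha=\|a_-\|^2$ and $\beta=\|b_+\|^2$. Then
$$
K=\begin{pmatrix}K_-&a_-\otimes b_+\\ b_+\otimes a_-&K_+\end{pmatrix},\qquad
B=\begin{pmatrix}B_-&-\frac12a_-\otimes b_+\\ \frac12b_+\otimes a_-&B_+\end{pmatrix}.
$$
Lemma \ref{laxeq} and \eqref{abev} give
\begin{equation}\label{blocks}
\begin{aligned}
\dot K_-&=[B_-,K_-]-\beta\,a_-\otimes a_-,&\qquad\dot a_-&=(B_-+\tfrac12K_-)a_-,\\
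\dot K_+&=[B_+,K_+]+\alpha\,b_+\otimes b_+,&\dot b_+&=(B_+-\tfrac12K_+)b_+ .
\end{aligned}
\end{equation}
In particular $a_-,b_+,\alpha,\beta$ are analytic in $t$, and
\begin{equation}\label{U}
U=\dot\alpha/\alpha=\langle Ka_-,a_-\rangle/\|a_-\|^2 .
\end{equation}

Suppose $K\varphi=c\varphi$ with $c\ne0$. Then $p=\int_{-\infty}^\xi a\varphi$ and $q=-\int_\xi^\infty b\varphi$ satisfy
\begin{equation}\label{space}
p_\xi=a\varphi,\qquad q_\xi=b\varphi,\qquad\varphi=(bp-aq)/c .
\end{equation}
This is a linear system with locally integrable coefficients and trace zero. The eigenfunctions of $K_+$ satisfy the same system with $p(x)=0$, so the non-zero eigenvalues of $K_+$ are simple.

To identify $K_0$, let $\mathcal H$ be $H^1(\R)$ with the inner product $\int(f'g'+\frac14fg)$. The map $f\mapsto\varphi=f'+\frac12f$ is an isometry onto $L^2$, and at $t=0$ we have $\int_{-\infty}^\xi a\varphi=e^{\xi/2}f(\xi)$. We identify $\mathcal H$ with $L^2$ in this way. Then
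$$
\langle K_0f,f\rangle=\int(u_0+u_0')(f'+\tfrac12f)f=\frac12\int(u_0f^2+2u_0'ff'),
$$
which is $\frac12\int m_0f^2$. We write $K_0=L_0+R_0$, where the selfadjoint operators $L_0$ and $R_0$ are defined by
\begin{equation}\label{LR}
\begin{aligned}
\langle L_0f,f\rangle&=\frac12\int_{-\infty}^x(u_0f^2+2u_0'ff')-\frac s2f(x)^2,\\
\langle R_0f,f\rangle&=\frac12\int_x^\infty(u_0f^2+2u_0'ff')+\frac s2f(x)^2 .
\end{aligned}
\end{equation}
If $m_0$ is a measure with no atom at $x$ and $s=u_0'(x)$, integration by parts shows that these are the forms of the introduction, for $f$ of compact support.

\section{The number of breakings}\label{number}

For a selfadjoint operator, $\ind_\pm$ is the supremum of the dimensions of the subspaces on which its form is positive, respectively negative, definite. It may be infinite.

\begin{theorem}\label{count}
For every $u_0\in H^1(\R)$ and all real $x$ and $s$,
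$$
N(\infty;x,s)=\min\{\ind_+L_0,\ \ind_-R_0\}.
$$
\end{theorem}

\begin{corollary}\label{cor}
Let $m_0=m_0^+-m_0^-$ be a signed Radon measure, let $x$ not be an atom, and let $s=u_0'(x)$.

{\rm(a)} $N(\infty)$ is the smaller of the number of points of $\operatorname{supp}m_0^+$ in $(-\infty,x)$ and the number of points of $\operatorname{supp}m_0^-$ in $(x,\infty)$.

{\rm(b)} Suppose $m_0$ has no atoms. Then each particle breaks never or infinitely often. If some particle breaks at time $t_0>0$, then $u(T,\cdot)$ is not Lipschitz for any $T\ge t_0$. For every $T$ and $x$ there are at least $2N(T)$ points near which $u_x(T,\cdot)$ is unbounded.
\end{corollary}

The proofs rest on two lemmas. In the first, $\lambda\coth(T\lambda/2)$ is given its limiting value $2/T$ at $\lambda=0$, and similar functions are treated likewise.

\begin{lemma}\label{index}
For $0<T<\infty$,
$$
N(T)=\ind_-\mathcal A(T),\qquad\mathcal A(T)=K_0\coth(TK_0/2)+R_0-L_0 .
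$$
\end{lemma}
{\em Proof:} Form $a_s(t)$, $b_s(t)$ as in \eqref{ab}, with $\rho=\rho(t;x,s)$. They satisfy $\dot a_s=\alpha b_s$, $\dot b_s=-\beta a_s$, so they are analytic. Away from the zeros of $\rho$, the quotient $r=b_s/a_s$ satisfies $\dot r=-\beta-\alpha r^2$. Put
$$
\Pi=a_-\otimes a_-,\qquad L_-=K_--r\Pi,\qquad L=L_-\oplus0,\qquad R=K-L .
$$
At $t=0$ the form of $K_-$ is $\frac12\int_{-\infty}^x(u_0f^2+2u_0'ff')+\frac12u_0(x)f(x)^2$, and that of $r\Pi$ is $\frac12(u_0(x)+s)f(x)^2$. Hence $L(0)=L_0$ and $R(0)=R_0$.

By \eqref{blocks}, $\dot\Pi=[B_-,\Pi]+\frac12(K_-\Pi+\Pi K_-)$. Since $\Pi^2=\alpha\Pi$,
$$
\dot L_--[B_-,L_-]=\alpha r^2\Pi-\frac r2(K_-\Pi+\Pi K_-)=-\frac r2(L_-\Pi+\Pi L_-).
$$
Including the other blocks, we obtain
$$
\dot L-[B,L]=-\frac12\begin{pmatrix}r(L_-\Pi+\Pi L_-)&L_-a_-\otimes b_+\\ b_+\otimes L_-a_-&0\end{pmatrix}=-\frac12(LR+RL).
$$
Therefore $Z=O^*(R-L)O$ satisfies the Riccati equation $2\dot Z=K_0^2-Z^2$.

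To linearize it, let
$$
\Phi(t)=\cosh(tK_0/2)+\frac{\sinh(tK_0/2)}{K_0}\,(R_0-L_0).
$$
Then $4\ddot\Phi=K_0^2\Phi$, and $\Phi-1$ is compact. The operator $\Psi=2\dot\Phi-Z\Phi$ satisfies $2\dot\Psi=-Z\Psi$ and $\Psi(0)=0$, so it vanishes for small $t$. But $a_s\Psi$ is analytic on the whole line. Hence
\begin{equation}\label{phi}
2\dot\Phi=Z\Phi\qquad\text{wherever }\rho\ne0 .
\end{equation}

For any $t_0$, the map $f\mapsto\dot\Phi(t_0)f$ is injective on $\ker\Phi(t_0)$, because $\Phi f$ solves a linear second order equation and equals $f$ at $t=0$. If $\rho(t_0)\ne0$, it follows from \eqref{phi} that the kernel is trivial.

If $\rho(t_0)=0$, then $r$ has a simple pole with residue $1/\alpha$. Thus $Z-2\Pi_0/(t-t_0)$ is analytic at $t_0$, for an orthogonal projection $\Pi_0$ of rank one. By \eqref{phi}, $\Pi_0\Phi(t_0)=0$, so $\ker\Phi(t_0)\ne0$ by the Fredholm alternative. For $f$ in this kernel, \eqref{phi} gives $\dot\Phi(t_0)f=\Pi_0\dot\Phi(t_0)f$. The kernel therefore has dimension one.

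For $t>0$, $\mathcal A(t)$ is the product of the invertible operator $K_0/\sinh(tK_0/2)$ with $\Phi(t)$, so it has the same kernel. It is positive for small $t$, and $\mathcal A(t)-2/t$ is compact. Its derivative $-\frac12K_0^2/\sinh^2(tK_0/2)$ is negative and invertible. So the eigenvalues below $2/t$ are continuous and strictly decreasing, and
$$
\ind_-\mathcal A(T)=\sum_{0<t<T}\dim\ker\mathcal A(t)=N(T).\qquad\text{\it q.e.d.}
$$

Let $\mathcal P$ and $\mathcal N$ be the closed spans of the eigenfunctions of $K_0$ with positive and with negative eigenvalues. The unit vector $k=e^{-|\cdot-x|/2}$ represents evaluation at $x$. Hence
$$
\mathcal H=\mathcal H_l\oplus\R k\oplus\mathcal H_r,\qquad\mathcal H_l=H_0^1(-\infty,x),\quad\mathcal H_r=H_0^1(x,\infty).
$$
Put $\mathcal L=\mathcal H_l\oplus\R k$ and $\mathcal R=\R k\oplus\mathcal H_r$. The next lemma says that either the eigenfunctions with eigenvalue $\le0$ are complete on the left of $x$, or those with eigenvalue $\ge0$ are complete on the right.

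\begin{lemma}\label{half}
At least one of the spaces $\mathcal P\cap\mathcal L$ and $\mathcal N\cap\mathcal R$ is zero.
\end{lemma}
{\em Proof:} For non-real $c$ let $G_c=(c-K_0)^{-1}$, and let $K'$ be the compression of $K_0$ to $k^\perp$. The Schur complement formula reads
$$
G_c=\big((c-K')^{-1}\oplus0\big)+\frac{G_ck\otimes G_ck}{\langle G_ck,k\rangle}.
$$
The form of $K_0$ is local, so $K'$ preserves $\mathcal H_l$ and $\mathcal H_r$. Therefore
\begin{equation}\label{factor}
\langle G_cf,g\rangle\langle G_ck,k\rangle=\langle G_cf,k\rangle\langle G_cg,k\rangle,\qquad f\in\mathcal L,\ g\in\mathcal R .
\end{equation}
If $f\in\mathcal P\cap\mathcal L$ and $g\in\mathcal N\cap\mathcal R$, the left side is zero. The factors on the right are meromorphic in $c\ne0$, so one of them vanishes identically.

Suppose it is the first. Applying \eqref{factor} to $f$ and an arbitrary element of $\mathcal R$, we see that $G_cf\in\mathcal H_l$ for all $c$. Taking residues, we find that the component of $f$ in each eigenspace with positive eigenvalue vanishes on $[x,\infty)$. The corresponding solution of \eqref{space} has $p(x)=q(x)=0$, so it is zero. Hence $f=0$. If the second factor vanishes, then $g=0$ in the same way.\qed

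{\it Proof of Theorem \ref{count}.} As $T\to\infty$, $\mathcal A(T)$ decreases and converges in norm to
$$
\mathcal A(\infty)=(|K_0|+K_0)-2L_0=(|K_0|-K_0)+2R_0 .
$$
By Lemma \ref{index}, $N(\infty)=\ind_-\mathcal A(\infty)$. Both operators in parentheses are non-negative, so $N(\infty)$ is at most $\ind_+L_0$ and at most $\ind_-R_0$.

Suppose $\mathcal P\cap\mathcal L=0$. Then the orthogonal projection of $\mathcal P^\perp$ into $\mathcal L$ is dense. The value $\langle L_0f,f\rangle$ depends only on the projection of $f$ into $\mathcal L$, so restricting this form to $\mathcal P^\perp$ does not lower its positive index. On $\mathcal P^\perp$ the form of $\mathcal A(\infty)$ is that of $-2L_0$. Hence $N(\infty)\ge\ind_+L_0$. If instead $\mathcal N\cap\mathcal R=0$, the same argument on $\mathcal N^\perp$ gives $N(\infty)\ge\ind_-R_0$.\qed

{\it Proof of Corollary \ref{cor}.} The functions of compact support in $\mathcal H$ are dense in $\mathcal H$ and in $L^2(|m_0|)$. Thus $\ind_+L_0$ is the dimension of $L^2((-\infty,x),m_0^+)$, and similarly for $\ind_-R_0$. This proves (a) and the first statement of (b).

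If there are no atoms, then $u_0'$ is continuous, and so are $\rho$ and $\sigma$ as functions of $(t,\xi)$. Define a continuous angle $\theta(t,\xi)$ by $\cot\theta=\sigma/\rho$, $0<\theta(0,\xi)<\pi$. As $t$ increases it crosses multiples of $\pi$ only upward, at the breaking times. Choose $\xi\to\pm\infty$ along sequences on which $u_0'\to0$. By \eqref{rho} and bounded convergence, $\rho\to1$ uniformly on $[0,T]$. So $\theta(T,\cdot)<\pi$ at points arbitrarily far out on both sides.

If $T\ge t_0$, then $\theta(T,\cdot)\ge\pi$ somewhere. Hence some component of $\{\rho(T,\cdot)\ne0\}$ has a finite endpoint, and $u_x=\sigma/\rho$ is unbounded there. Finally, for $1\le j\le N(T)$ take the nearest point on each side of $x$ at which $\theta(T,\cdot)=j\pi$. These $2N(T)$ points are all such endpoints. They are separated by intervals on which $y_\xi>0$, so their images under $y(T,\cdot)$ are distinct.\qed

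\section{Weyl functions and an energy bound}\label{weyl}

\begin{theorem}\label{energy}
For every $u_0\in H^1(\R)$, all real $x$ and $s$, and all $T>0$,
$$
N(T)\le\max\big\{1,\ (\tfrac94ET^2)^{1/3}\big\}.
$$
For fixed $u_0$, $N(T)=o(T^{2/3})$ as $T\to\infty$, uniformly in $x$ and $s$.
\end{theorem}

The idea is to insert a spectral parameter in \eqref{rho}. The Weyl functions at the particle are
$$
w_-=\langle(c-K_-)^{-1}a_-,a_-\rangle,\qquad w_+=\langle(c-K_+)^{-1}b_+,b_+\rangle .
$$
When they are differentiated by means of \eqref{blocks}, the terms in $B_\pm$ cancel, and
$$
\dot w_+=\alpha w_+^2-cw_++\beta,\qquad\dot w_-=-\beta w_-^2+cw_--\alpha .
$$
These equations say that each of the relations
\begin{equation}\label{lines}
q=-w_+p,\qquad p=-w_-q
\end{equation}
is preserved by the system
\begin{equation}\label{time}
\dot p=\frac c2\,p+\alpha q,\qquad\dot q=-\beta p-\frac c2\,q .
\end{equation}
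For a solution of \eqref{time}, $f=\alpha^{-1/2}p$ satisfies $2\dot f=(c-U)f+2\alpha^{1/2}q$, and so
\begin{equation}\label{hill}
4\ddot f=\big((c-U)^2-W\big)f,\qquad W=4\alpha\beta+2\dot U=2P-U^2 .
\end{equation}
At $c=0$ this is \eqref{rho}. We have $W+2Q=4\alpha\beta\ge0$, and by reflection $W-2Q\ge0$. Thus $W\ge0$.

For $c>0$ let $n_t(c)$ be the number of eigenvalues of $K_+(t)$ above $c$. For $c<0$ let it be minus the number below $c$. Set
$$
F(c,T)=n_T(c)-n_0(c).
$$
We conjugate away $B_+$ in \eqref{blocks}. Then $K_+(t)$ is orthogonally equivalent to an operator $M(t)$ with $\dot M=\alpha\,v\otimes v$, where $v$ is analytic and $\|v\|^2=\beta$. For $c\neq0$ outside the spectrum of $M(0)$, define
\begin{equation}\label{psi}
\psi(t,c)=e^{(ct-y+x)/2}\,d(t,c),\qquad d(t,c)=\det\big[(c-M(t))(c-M(0))^{-1}\big].
\end{equation}

\begin{lemma}\label{flux}
The function $\psi$ is the solution of \eqref{hill} with $\psi(0,c)=1$ that corresponds to $q=-w_+p$. If $c\ne0$ is real and is not an eigenvalue of $K_+(0)$ or $K_+(T)$, then $\psi(\cdot,c)$ has exactly $F(c,T)$ zeros in $(0,T)$.
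\end{lemma}
{\em Proof:} For small $t$ we have $\dot d=-\alpha w_+d$. Hence $p=e^{ct/2}d$ and $q=-w_+p$ solve \eqref{time}, and $\psi$ solves \eqref{hill}. By analyticity it does so for all $t$. For real $c$, its zeros are isolated, and they are the times at which $c$ is an eigenvalue of $M(t)$. The non-zero eigenvalues are simple, and they are non-decreasing because $\dot M\ge0$. So at each zero exactly one eigenvalue crosses $c$, upward.\qed

{\it Proof of Theorem \ref{energy}.} Let $n$ be the largest number of zeros in $(0,T)$ of a non-zero real solution of \eqref{hill}, over all real $c$. By Lyapunov's inequality, $\int W\ge16/l$ over an interval of length $l$ between consecutive zeros. So $n$ is finite, and $N(T)\le n$. We may assume $n\ge2$. Then
$$
\frac{4n^2}T\le\frac{16(n-1)^2}T\le\int_0^TW\,dt=4\int_0^T\alpha\beta\,dt+2\big(U(T)-U(0)\big).
$$
The function $F(\cdot,T)$ is the spectral shift function of the compact operators $M(T)$, $M(0)$. Krein's trace formula \cite[Chapter 8]{ya} gives
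$$
\int_0^T\alpha\beta\,dt=\operatorname{tr}\big(M(T)-M(0)\big)=\int_\R F(c,T)\,dc .
$$
By Lemma \ref{flux}, $F\le n$ almost everywhere. Since $K_+$ is a compression of $K$, $F(\pm c,T)$ is also at most the number of eigenvalues of $\pm K_0$ above $c$, for $c>0$. Therefore $\int F\le\Sigma_{2n}$, the sum of the $2n$ largest singular values of $K_0$. By \eqref{U}, $U(T)-U(0)\le\Sigma_{2n}$ as well. Thus
$$
n^2\le\tfrac32\,T\,\Sigma_{2n}.
$$
By \eqref{hs}, $\Sigma_{2n}\le\sqrt{nE}$ and $\Sigma_{2n}=o(\sqrt n)$. Both assertions follow.\qed

An example shows that the power of $ET^2$ is the right one. In the present normalization, the results of \cite{bss} attach a $2n$-peakon solution to any distinct non-zero eigenvalues $c_0,\dots,c_{2n-1}$ and positive weights $\omega_je^{c_jt}$. It is conservative \cite{ek}. Its middle gap closes, so that all particles in the gap break, exactly when
$$
\det\Big(\sum_j\omega_je^{c_jt}c_j^{-1-i-l}\Big)_{i,l=0}^{n-1}=0 .
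$$
Take $c_j=j-n+\frac12$ and $\omega_j=\binom{2n-1}jc_j^{2n}$, and reverse the order of the rows and columns. The determinant is then a non-zero multiple of the value at $c=0$ of the $n$th orthogonal polynomial for the weights $\binom{2n-1}je^{jt}$ at the points $c_j$. This is a Krawtchouk polynomial, and the value is proportional to
$$
{}_2F_1\big(-n,\tfrac12-n;1-2n;1+e^{-t}\big)=2^{1-2n}\re\,(1+ie^{-t/2})^{2n}.
$$
The collision times are given by $e^{-t/2}=\tan\big((2l-1)\pi/4n\big)$, $1\le l\le n$. At least $n/3-1$ of them lie in $|t|<\log3$, while $E=2\sum c_j^2\le\frac43n^3$. Starting just before $-\log3$, at a time with no collision, we get $N(3)\ge n/3-1$ with $ET^2\le12n^3$.

\section{A problem in potential theory}\label{pot}

For the rest of the paper $m_0$ is a locally integrable function with
\begin{equation}\label{decay}
\sum_{k\in\mathbb Z}\Big(\int_k^{k+1}|m_0|\Big)^{1/2}<\infty .
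\end{equation}
This holds if $|m_0(\xi)|\le C(1+|\xi|)^{-2-\delta}$. It implies that $m_0$ and $\sqrt{|m_0|}$ are integrable. By Corollary \ref{cor}, the particle at $x$ breaks if and only if both of the numbers
$$
A_+=\int_{-\infty}^x\sqrt{m_0^+},\qquad A_-=\int_x^\infty\sqrt{m_0^-}
$$
are positive.

For an interval $I$ let $\nu_I$ be the measure on $\R\setminus\{0\}$ with
$$
\nu_I\{\lambda:\ \pm\lambda>c\}=\frac1{\pi\sqrt{2c}}\int_I\sqrt{m_0^\pm},\qquad c>0 .
$$
For a measure $\nu$ and $\zeta\in\C^*=\C\setminus\{0\}$ put $\Lambda\nu(\zeta)=\int\log|1-\lambda/\zeta|\,d\nu(\lambda)$. Then $\Delta\Lambda\nu=2\pi\nu$ on $\C^*$. Since $\int_0^\infty\lambda^{-3/2}\log(1+\lambda)\,d\lambda=2\pi$, the potential of $\nu_I$ is
$$
\Omega_I(\zeta)=\Lambda\nu_I(\zeta)=\int_I\re\sqrt{-m_0(\xi)/2\zeta}\;d\xi,
$$
where the root has non-negative real part. Let $\mathcal F$ be the family of the functions
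$$
\Omega_{(-\infty,x)}+\kappa,\qquad\Omega_{(\xi,x)}\ \ (\xi\le x),\qquad-\Omega_{(x,\xi)}\ \ (\xi\ge x),\qquad-\Omega_{(x,\infty)}-\kappa,
$$
with $\kappa\ge0$. They are continuous on $\C^*$, and at each point their values fill the real line.

\medskip
\noindent{\bf Problem P.} {\it Find a continuous real function $g$ on $\C^*$ such that $g-\frac12\re\zeta$ is bounded and $|g-\phi|$ is subharmonic on $\C^*$ for every $\phi\in\mathcal F$.}
\medskip

The constant in \eqref{main3} will be
\begin{equation}\label{gamma}
\gamma=\frac1{2\pi}\lim_{\delta\downarrow0}\,(\Delta g)\big((\delta,\infty)\big).
\end{equation}
The existence of $g$ and of the limit is proved in the next section. Here we settle uniqueness and solve one case.

\begin{lemma}\label{unique}
Two solutions of Problem P differ by a constant.
\end{lemma}
{\em Proof:} Where $g_1\ne g_2$, choose $\phi\in\mathcal F$ with value strictly between them. Near such a point $|g_1-g_2|=|g_1-\phi|+|g_2-\phi|$, which is subharmonic. Where $g_1=g_2$ the mean value inequality is trivial. So $|g_1-g_2|$ is subharmonic and bounded on $\C^*$. The singularity at $0$ is removable, and Liouville's theorem applies.\qed

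\begin{theorem}\label{explicit}
Suppose that $m_0\ge0$ on $(-\infty,x)$, that $m_0\le0$ on $(x,\infty)$, and that $A_+=A_-=A>0$. Let
$$
\varpi=2\int_0^1\frac{dv}{\sqrt{1-v^4}}=\frac{\Gamma(1/4)^2}{\sqrt{8\pi}},\qquad c_*=\Big(\frac{2A^2}{\varpi^2}\Big)^{1/3}.
$$
Then Problem P is solved by
$$
g(\zeta)=\frac32\int_0^1\re\sqrt{(\zeta v^2)^2-c_*^2}\;dv,
$$
where $\sqrt{z^2-c_*^2}$ is cut along $[-c_*,c_*]$ and is asymptotic to $z$. Moreover $\gamma=3c_*/2\pi$, that is, $\gamma^{-3}=\pi^2\Gamma(1/4)^4/54A^2$.
\end{theorem}
{\em Proof:} The function $g$ is continuous and odd, and is harmonic off the real axis. It vanishes on $[-c_*,c_*]$ and is positive on $(c_*,\infty)$. Also $g-\frac12\re\zeta$ is bounded, because $|\sqrt{z^2-c_*^2}-z|\le c_*$.

The Laplacian of $\re\sqrt{z^2-c_*^2}$ has density $2\lambda(c_*^2-\lambda^2)^{-1/2}$ on the cut, and mass $2c_*$ on the positive axis. Hence $\gamma=3c_*/2\pi$. The density of $\Delta g$ at $\lambda>0$ is
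$$
3\Big(\frac{c_*}\lambda\Big)^{3/2}\int_0^{\min(1,\sqrt{\lambda/c_*})}\frac{v^4\,dv}{\sqrt{1-v^4}} .
$$
The complete integral is $\varpi/6$. So the density lies between $0$ and $A(2\lambda^3)^{-1/2}$, and equals the upper bound for $\lambda\ge c_*$.

It remains to check that $\Delta(g-\phi)\ge0$ where $g>\phi$, and $\Delta(g-\phi)\le0$ where $g<\phi$. By symmetry it is enough to consider
$$
\phi=A'\re\sqrt{-1/2\zeta}+\kappa,\qquad0\le A'\le A,\quad\kappa\ge0,
$$
with $A'=A$ if $\kappa>0$. On the negative axis, $g\le0\le\phi$ and $\Delta g\le0=\Delta\phi$. On the positive axis, $\phi=\kappa$ and $\Delta\phi$ has density $A'(2\lambda^3)^{-1/2}$. There $g>\phi$ forces $\lambda>c_*$, so that $\Delta g\ge\Delta\phi$. On the other hand $g<\phi$ forces $\kappa>0$, so that $A'=A$ and $\Delta g\le\Delta\phi$.\qed

\section{Asymptotics}\label{asymp}

\begin{theorem}\label{cube}
Assume \eqref{decay}, and let $A_+$ and $A_-$ be positive. Then Problem P has a solution, the limit \eqref{gamma} exists and is positive, and
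$$
\lim_{T\to\infty}T^{-1/3}N(T)=\gamma .
$$
Equivalently, the $n$th breaking time satisfies $t_n\sim(n/\gamma)^3$.
\end{theorem}

Together with Theorem \ref{explicit} this gives \eqref{main4}. We need three lemmas. The first two are known facts about the compression $K_I$ of $K_0$ to $H_0^1(I)$; for the second, compare \cite{et}.

\begin{lemma}\label{weyllaw}
The number of eigenvalues of $\pm K_I$ above $c>0$ is at most $Cc^{-1/2}$. As $c\to0$ it equals $\nu_I\{\pm\lambda>c\}+o(c^{-1/2})$.
\end{lemma}
{\em Proof:} For bounded $I$ the second statement is the Weyl formula for an integrable weight of variable sign \cite{am}, \cite{bs}. We recall how one passes to unbounded $I$.

Let $|m_0|$ have integral $\mu_k$ on $[k,k+1]$, and let $j=\lceil\sqrt{\mu_k/c}\,\rceil$. Cut the interval into at most $2j$ pieces, each of length at most $1/j$ and mass at most $\mu_k/j$. If $f$ vanishes at their left endpoints, then $\int|m_0|f^2\le c\int(f'^2+\frac14f^2)$ over $[k,k+1]$. When $\mu_k/c$ is below an absolute constant, this holds with no conditions, by Sobolev's inequality. So the number of eigenvalues is at most an absolute constant times $c^{-1/2}\sum\mu_k^{1/2}$. The same estimate makes the contribution of $|\xi|>k$ an arbitrarily small multiple of $c^{-1/2}$ for large $k$. Imposing $f(\pm k)=0$ changes the count by at most two.\qed

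\begin{lemma}\label{jost}
For $c\ne0$, the function $f_+(\xi,c)=e^{-\xi/2}\det(1-K_{(\xi,\infty)}/c)$ is in $H^1$ near $+\infty$ and solves
\begin{equation}\label{spec}
-f''+\frac14f=\frac{m_0}{2c}\,f .
\end{equation}
\end{lemma}
{\em Proof:} We have $K_{(\xi,\infty)}=\frac12\int_\xi^\infty m_0(\eta)\,k_\eta\otimes k_\eta\,d\eta$ in trace norm, where $k_\eta$ is the reproducing kernel of $H_0^1(\xi,\infty)$. For $\eta\le\eta'$, $\langle k_\eta,k_{\eta'}\rangle=e^{(\eta-\eta')/2}(1-e^{\xi-\eta})$. So for $\xi=\eta_0<\eta_1<\dots<\eta_n$ the Gram determinant of $k_{\eta_1},\dots,k_{\eta_n}$ is $\prod(1-e^{\eta_{i-1}-\eta_i})$. The Fredholm series of the determinant $D(\xi)$ is therefore the iteration series of
$$
D(\xi)=1-\frac1{2c}\int_\xi^\infty(1-e^{\xi-\eta})\,m_0(\eta)D(\eta)\,d\eta .
$$
Thus $D$ and $D'$ are bounded, and $D''-D'=-m_0D/2c$.\qed

For non-real $c$, define
$$
G(t,x)=\frac{\langle(c-K)^{-1}a_-,a_-\rangle}{\alpha}=\frac{w_-}{\alpha(1-w_+w_-)} .
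$$
The second expression comes from the block form of $K$. We define $G(t,\xi)$ in the same way, with the splitting at $\xi$. As a diagonal element of the resolvent, $G$ satisfies
\begin{equation}\label{Gbound}
|\im c|\,(|c|+\|K_0\|)^{-2}\le|G|\le|\im c|^{-1}
\end{equation}
for all $t$ and $\xi$.

\begin{lemma}\label{holo}
Let $\Theta=\psi(T,c)f_+(x,c)/f_+(\xi,c)$. Then
\begin{equation}\label{S}
S(c)=\Theta\,G(0,\xi)-\Theta^{-1}G(T,x)
\end{equation}
extends to a holomorphic function on $\C^*$. If $\xi=x$, it is entire, and is the value at $T$ of the solution of \eqref{hill} with $f(0)=0$, $\dot f(0)=1$.
\end{lemma}
{\em Proof:} Follow the path from $(0,\xi)$ to $(0,x)$ to $(T,x)$, solving \eqref{space} on the first leg and \eqref{time} on the second. We claim that for non-real $c$ there are non-zero solutions with $q_+=-w_+p_+$ and $p_-=-w_-q_-$ at every point of the path.

On the first leg, \eqref{space} is equivalent to \eqref{spec} for $f=\alpha^{-1/2}p$. Split at any point $\xi'$ and take $\varphi=(c-K_+)^{-1}b_+$. Then $p=1+\int_{\xi'}^{\,\cdot}a\varphi$ and $q=-\int_\cdot^\infty b\varphi$ solve \eqref{space}. This solution equals $(1,-w_+)$ at $\xi'$, and has $f\in H^1$ near $+\infty$. Likewise $\varphi=(c-K_-)^{-1}a_-$ gives a solution that equals $(w_-,-1)$ at $\xi'$ and has $f\in H^1$ near $-\infty$. Such solutions are unique up to factors, since the Wronskian of two of them is an integrable constant. This proves the claim on the first leg. On the second, the relations \eqref{lines} are preserved.

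Both systems have trace zero, so $J=q_+p_--p_+q_-$ is constant. It equals $p_+q_-(w_+w_--1)$, which is not zero. Along the path $G=p_+p_-/\alpha J$. By Lemmas \ref{flux} and \ref{jost}, $\Theta$ is the ratio of the final to the initial value of $\alpha^{-1/2}p_+$. Marking initial and final values by $0$ and $1$, we get
$$
S=\frac{p_+^1\,p_-^0-p_-^1\,p_+^0}{J\sqrt{\alpha^0\alpha^1}} .
$$
This is the final value of $\alpha^{-1/2}p$ for the solution that starts at $(0,\alpha^{-1/2})$. The coefficients of \eqref{space} are holomorphic in $c\ne0$, and those of \eqref{time} are entire.\qed

{\it Proof of Theorem \ref{cube}.} Let $T\to\infty$ along a sequence, and put
$$
\e=T^{-1/3},\qquad c=\e^2\zeta,\qquad X_T=\tfrac12\e\,(y(T,x)-x).
$$
By Lemma \ref{unique} it is enough to prove the conclusions along a subsequence. We say that functions of $\zeta$ {\it converge} if they do so both in $L^1_{\rm loc}(\C)$ and pointwise off the real axis.

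\smallskip
{\it Step 1: limits of determinants.} Consider any compressions $K'$ of the operators $K(t)$, depending on $T$. Let $\nu_\e$ put mass $\e$ at each non-zero eigenvalue of $K'/\e^2$. Then
$$
\e\log|\det(1-K'/c)|=\Lambda\nu_\e(\zeta).
$$
By the minimax principle and Lemma \ref{weyllaw}, $\nu_\e\{|\lambda|>\delta\}\le C\delta^{-1/2}$ for all $\delta>0$. The function $\lambda\mapsto\log|1-\lambda/\zeta|$ is continuous, is $O(|\lambda|)$ at $0$, and is $O(\log|\lambda|)$ at infinity. This is true for fixed non-real $\zeta$, and also in the norm of $L^1$ of a disc. Hence vague convergence $\nu_\e\to\nu$ on $\R\setminus\{0\}$ implies that $\Lambda\nu_\e$ converges to $\Lambda\nu$.

For $K'=K_{(\xi,\infty)}$ the limit is $\Omega_{(\xi,\infty)}$. Since the counting functions are monotone in the interval, the limit is $0$ if $\xi=\xi_T\to+\infty$, and $\Omega_\R$ if $\xi_T\to-\infty$.

Pass to a subsequence along which the measures of $K_+(T)$ have a vague limit $\nu$, and $X_T\to X\in[-\infty,\infty]$. The operator $K_+(T)$ is a direct summand of the compression of $K(T)$ to the hyperplane $a_-^\perp$. By interlacing, $\nu\le\nu_\R$, so $\nu$ has a density bounded by $C|\lambda|^{-3/2}$. Therefore $\Lambda\nu$ is continuous on $\C^*$ and is $O(|\zeta|^{-1/2})$. Since $K_+(0)=K_{(x,\infty)}$, \eqref{psi} shows that $\e\log|\psi(T,c)|+X_T$ converges to
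$$
g_0=\tfrac12\re\zeta+\Lambda\nu-\Omega_{(x,\infty)} .
$$

{\it Step 2: subharmonicity.} Choose $\xi=\xi_T$ in Lemma \ref{holo}, and suppose that $\ell_T=\e\log|\Theta|$ converges to $\ell=g_0-\phi+\text{const}$, with $\phi\in\mathcal F$. We claim that $|\ell|$ is subharmonic on $\C^*$, and that it extends subharmonically to $\C$ when $\xi_T=x$.

Since $\ell$ is harmonic and non-constant in each half plane, it is non-zero almost everywhere. At such non-real points one term of \eqref{S} dominates, by \eqref{Gbound}, and $\e\log|S|\to|\ell|$. Moreover
$$
\e\log|S|\le|\ell_T|+\e\log(2/|\im c|),
$$
and the right side is bounded in $L^1_{\rm loc}$. By the mean value inequality, the subharmonic functions $\e\log|S|$ are locally uniformly bounded above. Such a sequence, unless it tends to $-\infty$, has a subsequence with a subharmonic limit in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{ho}. Every such limit equals $|\ell|$ almost everywhere. This proves the claim, and shows that $\e\log|S|\to|\ell|$ in $L^1_{\rm loc}$.

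\smallskip
{\it Step 3: $X$ is finite.} Suppose $X=+\infty$. For real $\kappa$ take $\xi_T=y(T,x)+2\kappa/\e$, which tends to $+\infty$. Step 2 shows that $|g_0+\Omega_{(x,\infty)}+\kappa|$ is subharmonic for every $\kappa$. So $g_0+\Omega_{(x,\infty)}$ is harmonic on $\C^*$, which means that $\nu=0$.

Now take $\xi_T=x$. The functions $\e\log|S|-X_T$ are subharmonic on $\C$ and tend to $-g_0$ off the real axis. They are bounded above by $|\ell_T+X_T|+\e\log(2/|\im c|)$. As in Step 2, it follows that $-g_0=\Omega_{(x,\infty)}-\frac12\re\zeta$ is bounded above near $0$. This is false, because $A_->0$.

If $X=-\infty$, the first choice of $\xi_T$ tends to $-\infty$ and gives $\nu=\nu_\R$. The second choice, applied to $\e\log|S|+X_T$, shows that $g_0=\Omega_{(-\infty,x)}+\frac12\re\zeta$ is bounded above near $0$. This contradicts $A_+>0$.

\smallskip
{\it Step 4: $g=g_0-X$ solves Problem P.} By Step 1, each $\phi\in\mathcal F$ is the limit of $\e\log|f_+(\xi_T,c)/f_+(x,c)|$. One takes $\xi_T$ constant, or $\xi_T=\mp(2\kappa\e^{-1}+\e^{-1/2})$. Step 2 shows that $|g-\phi|$ is subharmonic. It also shows that $|g|$ extends subharmonically across $0$. Hence $g$ is bounded near $0$, and $g-\frac12\re\zeta$ is bounded on $\C^*$.

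\smallskip
{\it Step 5: the limit of $\e N(T)$.} For real $\lambda\ne0$, $\e F(\e^2\lambda,T)$ tends to
$$
F_*(\lambda)=\begin{cases}\phantom{-}(\nu-\nu_{(x,\infty)})\big((\lambda,\infty)\big),&\lambda>0,\\
-(\nu-\nu_{(x,\infty)})\big((-\infty,\lambda)\big),&\lambda<0.\end{cases}
$$
This function is locally Lipschitz away from $0$, and $\Delta g=-2\pi F_*'(\lambda)\,d\lambda$ on $\C^*$.

Take $\xi=x$ in Lemma \ref{holo}. For real $c$, let $z(c)$ be the number of zeros in $(0,T)$ of the solution of \eqref{hill} with $f(0)=0$, $\dot f(0)=1$. By Sturm's separation theorem, $|N(T)-z(0)|\le1$. Likewise $|F(c,T)-z(c)|\le1$ for the values of $c$ allowed in Lemma \ref{flux}. The Pr\"ufer angle at time $T$ is continuous in $c$, so $|z(c)-z(0)|$ is at most the number of zeros of $S$ in $[-|c|,|c|]$.

By Step 2, the measures that put mass $\e$ at the zeros of $S(\e^2\zeta)$ tend vaguely to $\mu=\Delta|g|/2\pi$ on $\C$. Thus, for all but countably many $\lambda$,
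$$
\limsup|\e N(T)-F_*(\lambda)|\le\mu\big([-|\lambda|,|\lambda|]\big).
$$
A subharmonic function tends to $-\infty$ at an atom of its Laplacian, and $|g|\ge0$. So $\mu\{0\}=0$. Letting $\lambda\to0$, we conclude that $F_*(0+)$, $F_*(0-)$ and $\lim\e N(T)$ exist and are equal. Their common value is the number $\gamma\ge0$ of \eqref{gamma}.

\smallskip
{\it Step 6: $\gamma>0$.} Far out on the positive axis $g>\Omega_{(-\infty,x)}$, so $g-\Omega_{(-\infty,x)}$ is subharmonic there. Hence $F_*(\lambda)\ge A_+/\pi\sqrt{2\lambda}>0$ for large $\lambda$. Far out on the negative axis $g<-\Omega_{(x,\infty)}$, and in the same way $F_*(\lambda)\ge A_-/\pi\sqrt{2|\lambda|}>0$.

Suppose $\gamma=0$. Then $F_*'$ has Lebesgue points $\lambda_1<0<\lambda_2$ with $F_*'(\lambda_1)<0<F_*'(\lambda_2)$. Since $|g|$ is subharmonic, $F_*'\le0$ where $g>0$, and $F_*'\ge0$ where $g<0$. Therefore $g(\lambda_1)\ge0\ge g(\lambda_2)$. By Fatou's theorem for the Poisson integral,
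$$
\partial_\tau g(\lambda_j+i\tau)\to-\pi F_*'(\lambda_j)\qquad\text{as }\tau\downarrow0 .
$$
So $g>0$ on a short vertical segment above $\lambda_1$, and $g<0$ on one above $\lambda_2$.

The set $\{g>0\}$ contains a right half plane, and it is connected. Indeed, any other component would lie in a vertical strip. The function equal to $g$ on that component and to $0$ elsewhere would be bounded, subharmonic and non-constant on $\C^*$, which is impossible. Similarly $\{g<0\}$ is connected and contains a left half plane.

Hence there is a path from $\lambda_1$ to a real point beyond $\lambda_2$ on which $g>0$, except perhaps at $\lambda_1$. There is also a path from $\lambda_2$ to a real point below $\lambda_1$ on which $g<0$, except perhaps at $\lambda_2$. As $g(\bar\zeta)=g(\zeta)$, both can be taken in the closed upper half plane. Their endpoints interlace, so they meet. The signs of $g$ forbid this, and so $\gamma>0$.\qed

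\end{document}
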